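\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wi}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\newenvironment{rem}
{\par\medskip\refstepcounter{pro}\noindent\textbf{Remark \thepro\ }}
{\par\hfill$\square$\par\smallskip}
\newcommand{\prooff}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}
\newcommand{\proof}{\prooff{Proof}}
\newcommand{\fin}{\par\hfill$\blacksquare$\par\medskip}

\title{On shy couplings and the Markov commutator}
\author{Claude}
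\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coupling of two reflected Brownian motions is shy if, with positive probability, the distance between them stays
bounded away from zero. We study such couplings through Markov kernels which partly commute with the heat semigroup.
It is shown that a bounded doubly connected planar Lipschitz domain carries a shy co-adapted coupling if and only if it
is invariant under a non-trivial rotation whose centre lies outside its closure. In particular a disc with an off-centre
circular hole carries none. Without co-adaptation the picture is reversed: every bounded Lipschitz domain of dimension at
least two carries a shy coupling, and an arbitrarily short anticipation of the future is enough.
\end{abstract}

{\small
\noindent\textbf{Keywords:} shy couplings, co-adapted couplings, reflected Brownian motion, Markov commutator,
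symmetry group, CAT(0) spaces, pursuit games, Strassen's theorem.

\smallskip
\noindent\textbf{MSC2020:} primary: 60J65, secondary: 60J35, 53C23, 49N75.}

\section{Introduction}

Our purpose is to answer two questions from the theory of shy couplings, initiated by Benjamini, Burdzy and Chen
\cite{BBC}. Must a planar ring be symmetric for two reflected Brownian motions to be kept apart in it? And do the known
impossibility theorems survive when the coupling may look into the future? The first question is related to
the view of couplings as generalized symmetries, taken from Miclo's work \cite{Miclo} on the Markov commutator.

\medskip
Throughout, $D\subset\RR^d$ is a bounded connected Lipschitz domain, $d\geq2$, and $\mu$ is the normalized Lebesgue
measure on $\bar D$. Let $P=(P_t)_{t\geq0}$ be the semigroup of the Brownian motion normally reflected on $\partial D$.
A \textbf{coupling} is a pair $(X,Y)$ of such processes on the same probability space. Let $(\cF_t)_{t\geq0}$ be the
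filtration generated by the pair. Three properties will be considered.\\
\textbf{Co-adaptation}: for all $t,u\geq0$ and all continuous $f$,
\begin{equation}\label{coad}
\EE[f(X_{t+u})\mid\cF_t]=P_uf(X_t),\qquad \EE[f(Y_{t+u})\mid\cF_t]=P_uf(Y_t).
\end{equation}
\textbf{Shyness}: $\PP[\inf_{t\geq0}|X_t-Y_t|>0]>0$. If this infimum is a.s.\ at least $\ep>0$, the coupling is
\textbf{$\ep$-shy}.\\
\textbf{Stationarity}: the law of $(X,Y)$ is invariant under time shifts.

If a rigid motion $g$ preserves $D$ and has no fixed point in $\bar D$, then $(X,g(X))$ is shy and co-adapted. The
standard example is a rotation of a round annulus. In the other direction, shy co-adapted couplings were excluded in
\cite{BBC} for $C^2$ strictly convex planar domains, and by Kendall \cite{Kendall} for all bounded convex planar
domains. Bramson, Burdzy and Kendall extended this, under regularity conditions on the boundary, to CAT(0) domains,
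among them the simply connected planar ones \cite{BBK1}, and to domains whose loops are uniformly well-contractible
\cite{BBK2}. They reduce the problem to the game of the Lion and the Man, and prove that the Lion wins. Around a hole
the Man wins, so this reduction alone decides nothing for a ring. Some particular non-simply connected domains without shy
couplings are built in \cite[Section 6]{BBK2}. The question whether shyness requires a symmetry goes back to \cite{BBC}
(see also \cite{BBK1,Burdzy}), and the disc with an off-centre circular hole is its simplest test case.

Our main result is:

\begin{theo}\label{theo1}
Let $D\subset\RR^2$ be a bounded doubly connected Lipschitz domain. There is a shy co-adapted coupling in $D$ if and
only if $D$ is invariant under a rotation, different from the identity, whose centre is not in $\bar D$.
\end{theo}

A rotation preserving the region between two circles fixes both centres. So the eccentric annulus has no shy co-adapted
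coupling, however small its eccentricity.

All the impossibility results quoted above assume co-adaptation. They leave open the case of general couplings, even in
a disc. The assumption turns out to be indispensable in every domain:

\begin{theo}\label{theo2}
Let $D\subset\RR^d$, $d\geq2$, be a bounded Lipschitz domain, let $x\neq y$ belong to $\bar D$ and let $\alpha>0$.
There exist $\ep>0$ and an $\ep$-shy coupling starting from $(x,y)$ such that \eqref{coad} holds for all
$t\in\alpha\ZZ_+$ and $u\geq0$.
\end{theo}

The \textbf{Markov commutator} $\cK(P)$ is the set of Markov kernels $K$ on $\bar D$ which preserve $\mu$ and satisfy
$KP_t=P_tK$ on $L^2(\mu)$ for all $t\geq 0$. It contains the deterministic kernels $T_g(x,\cdot)=\delta_{g(x)}$, for the rigid
motions $g$ preserving $D$. On finite state spaces, Miclo \cite{Miclo} reads commuting kernels as couplings of a chain
with itself, through the intertwinings of Diaconis and Fill \cite{DF}. He shows that a commuting kernel which exchanges
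information perfectly between two extremal points has to be deterministic everywhere, hence a symmetry. Asymmetry then
becomes an obstruction. Our argument ends in a similar way, with the angular coordinate of the ring in the place of the extremal points.

The first step replaces a coupling by a kernel. To a stationary coupling associate its \textbf{kernel} $K$, defined by
$\PP[X_0\in dx,Y_0\in dy]=\mu(dx)K(x,dy)$.

\begin{pro}\label{pro1}
If $D$ has a shy co-adapted coupling, then for some $\ep>0$ it has a stationary $\ep$-shy co-adapted coupling.
\end{pro}

Such a kernel need not commute with $P$, but it keeps one consequence of commutation, a finite speed of propagation.
Let $\rho$ be the intrinsic (shortest path) distance on $\bar D$, which is bi-Lipschitz equivalent to the Euclidean one.
Call a closed set $S\subset\bar D\times\bar D$ \textbf{propagating} if
\begin{equation}\label{prop}
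\forall\,(x,y)\in S,\ \forall\,x',\ \exists\,y':\qquad (x',y')\in S\quad\text{and}\quad\rho(y,y')\leq\rho(x,x'),
\end{equation}
and if the same is true with the two coordinates exchanged. The \textbf{support} of $K$ is the support of the measure
$\mu(dx)K(x,dy)$.

\begin{pro}\label{pro2}
If $K$ belongs to $\cK(P)$, or is the kernel of a stationary co-adapted coupling, then its support is propagating.
\end{pro}

In a ring, a propagating set which avoids the diagonal does not let one particle overtake the other. This will freeze
the difference of the angles, and lead to:

\begin{pro}\label{pro3}
Let $D$ be as in Theorem \ref{theo1} and let $(X,Y)$ be a stationary $\ep$-shy co-adapted coupling. Then a.s.\
$Y_t=g(X_t)$ for all $t\geq0$, where $g$ is a random rotation, independent of $X$, which preserves $D$ and has no fixed
point in $\bar D$. In particular the kernel of the coupling is $\EE[T_g]$ and belongs to $\cK(P)$.
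\end{pro}

We do not classify the planar domains with two or more holes that carry shy co-adapted couplings.

\medskip
Propositions \ref{pro1} and \ref{pro2}, valid in any dimension, are obtained in the next section. Section \ref{ring} is
devoted to rings and contains the proofs of Proposition \ref{pro3} and Theorem \ref{theo1}. Theorem \ref{theo2} is proven
in the last section.

\section{General properties}

We first recall what is needed about the reflected Brownian motion (see Bass and Hsu \cite{BH} and Gyrya and
Saloff-Coste \cite{GS}). It is a Feller diffusion on $\bar D$, reversible and ergodic with respect to $\mu$, and it
behaves as a free Brownian motion until it hits $\partial D$. There is $C\geq1$, depending only on $D$, such that for
$t\in(0,2]$, $x,y\in\bar D$ and $a>0$, its transition density and its displacements satisfy
\begin{gather}
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\ \leq\ p_t(x,y)\ \leq\ Ct^{-d/2}e^{-|x-y|^2/(Ct)},\label{G1}\\
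\PP_x\Big[\sup_{u\leq t}|X_u-x|\geq a\Big]\ \leq\ Ce^{-a^2/(Ct)}.\label{G2}
\end{gather}
Write $\la\cdot,\cdot\ra$ for the scalar product of $L^2(\mu)$. We will also use Varadhan's formula in the form given by
Hino and Ram\'{\i}rez \cite{HR}. It implies that for Borel sets $A,B$ of positive measure,
\begin{equation}\label{var}
\inf_{A\times B}\rho^2\ \leq\ \lim_{t\to0_+}-2t\ln\la\un_A,P_t\un_B\ra\ \leq\ \sup_{A\times B}\rho^2 .
\end{equation}

\prooff{Proof of Proposition \ref{pro1}}
Choose $\ep>0$ such that the event $A=\{\inf_t|X_t-Y_t|\geq\ep\}$ has positive probability. Let $Q_t$ be the law of
$(X_{t+\cdot},Y_{t+\cdot})$ conditioned on $A$. By \eqref{G2}, the laws of the reflected Brownian motions with arbitrary
initial distributions form a tight family. The marginals of $Q_t$ are bounded by $1/\PP[A]$ times such laws, so
$(Q_t)_{t\geq0}$ is tight. Let $Q$ be a limit point of $T^{-1}\int_0^TQ_t\,dt$ as $T\to\infty$. It is shift invariant and
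is carried by the closed set of pairs of paths which stay at distance at least $\ep$.

Let $f$ be continuous, $u,v\geq0$, and let $F$ be a bounded continuous function of the pair of paths up to time $u$. The
functional $Z=F\cdot(f(X_{u+v})-P_vf(X_u))$ is bounded and continuous. Denote by $Z_t$ its value on the paths shifted by
$t$. By \eqref{coad}, $\EE[Z_t\mid\cF_t]=0$, so that
\[
\PP[A]\,Q_t[Z]=\EE\big[(\un_A-\PP[A\mid\cF_t])Z_t\big].
\]
This tends to 0 by martingale convergence, whence $Q[Z]=0$. The same holds for $Y$. Thus \eqref{coad} is satisfied under
$Q$, and in particular both coordinates are reflected Brownian motions.
\fin

The next lemma isolates the part of the commutation relation which is retained by co-adapted couplings. If $S$ is the
support of $K$ and $U\subset \bar D$ is closed, introduce the compact set
\[
S[U]=\{y\,:\,(x,y)\in S\text{ for some }x\in U\}.
\]

\begin{lem}\label{half}
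For $K$ as in Proposition \ref{pro2}, $U$ closed, $V$ Borel and $t>0$, we have
\[
\la K\un_V,P_t\un_U\ra\leq\la\un_{S[U]},P_t\un_V\ra .
\]
\end{lem}

\proof
If $K\in\cK(P)$, the left-hand side equals
\[
\la KP_t\un_V,\un_U\ra=\int\un_U(x)P_t\un_V(y)\,\mu(dx)K(x,dy).
\]
It remains to bound $\un_U(x)$ by $\un_{S[U]}(y)$ on $S$, and to use $\mu K=\mu$.

For a stationary co-adapted coupling, $(X_t,Y_t)\in S$ a.s., and \eqref{coad} gives
\[
\la K\un_V,P_t\un_U\ra=\PP[Y_0\in V,\,X_t\in U]\leq\PP[Y_0\in V,\,Y_t\in S[U]].
\]
By reversibility, the last term is the announced bound.
\fin

\prooff{Proof of Proposition \ref{pro2}}
Let $(x,y)\in S$, $x'\in\bar D$ and $r>0$. Take for $U$ and $V$ the closed $\rho$-balls of radius $r$ around $x'$ and
$y$. Since $(x,y)$ is in the support of $K$, there is $c>0$ such that
\[
A=\{z\,:\,\rho(z,x)\leq r,\ K\un_V(z)\geq c\}
\]
has positive measure. Also $\mu(S[U])\geq\mu(U)>0$. Lemma \ref{half} gives
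$c\la\un_A,P_t\un_U\ra\leq\la\un_{S[U]},P_t\un_V\ra$. Letting $t\to0$ and applying \eqref{var} to both sides, we get
\[
\inf_{S[U]\times V}\rho\ \leq\ \rho(x,x')+2r .
\]
Now let $r\to0$. The compactness of $S$ yields \eqref{prop}. For the other coordinate, apply this to the adjoint kernel,
which satisfies the same assumption and has the transposed support.
\fin

\begin{rem}
Property \eqref{prop} describes a pursuit game: one particle is moved at will, and the other must answer by a move which is
no longer. The link between co-adapted couplings and such games is due to \cite{BBK1}, where it comes from
Girsanov's theorem. It will matter below that either particle can be the pursuer, and that the roles can be exchanged
during the game.
\end{rem}

\section{On doubly connected planar domains}\label{ring}

In this section $D$ is as in Theorem \ref{theo1}. We begin with its geometry, referring to Bridson and Haefliger
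\cite[Part II]{BrH} for the standard facts on CAT(0) spaces.

Let $\wi D$ be the universal cover of $\bar D$, endowed with the lifted length distance, still denoted $\rho$. Closed
Lipschitz Jordan domains are CAT(0) for their intrinsic distance (Bishop \cite{Bishop}), so $\bar D$ is locally CAT(0).
By the Cartan--Hadamard theorem, $\wi D$ is a proper CAT(0) space. A generator $\tau$ of the deck group acts freely,
properly and cocompactly. It therefore has an axis: a unit speed geodesic line $\gamma$ with
$\tau\gamma(t)=\gamma(t+\ell)$ for some $\ell>0$. Put
\[
\Gamma=\gamma(\RR),\qquad H=\max_{\wi D}\rho(\cdot,\Gamma)<\infty .
\]
Consider the Busemann functions of the two ends and their sum,
\[
f_\pm(x)=\lim_{t\to+\infty}\big(\rho(x,\gamma(\pm t))-t\big),\qquad w=f_++f_- .
\]
The functions $f_\pm$ are convex and 1-Lipschitz, with $f_\pm(\gamma(t))=\mp t$ and $f_\pm\circ\tau=f_\pm\mp\ell$. So
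$w$ is convex and $\tau$-invariant, and $0\leq w\leq2\rho(\cdot,\Gamma)$. From each $x$ starts a geodesic ray
$\sigma_x^\pm$ along which $f_\pm$ decreases at unit speed.

\begin{lem}\label{geom}
(a) Every geodesic line has image $\Gamma$. Along every geodesic ray, the distance to $\Gamma$ tends to $0$.\\
(b) If $x\notin\Gamma$, then $w(\sigma^\pm_x(t))<w(x)$ for all $t>0$.
\end{lem}

\proof
(a) Along a geodesic line, $\rho(\cdot,\Gamma)$ is convex and bounded, hence equal to a constant $a$. If $a>0$, the
sandwich lemma \cite[II.2.12]{BrH} provides an isometric copy of $\RR\times[0,a]$ in $\wi D$. By invariance of domain,
its middle line lies in the interior of the surface $\wi D$. It then projects onto a whole straight line contained in
$D$, which is absurd. So $a=0$.

Along a ray, $\rho(\cdot,\Gamma)$ is convex and bounded, so it decreases to a limit $a$. Translating the ray by powers
of $\tau$ and extracting a subsequence, we obtain a line at constant distance $a$ from $\Gamma$. Hence $a=0$.

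(b) Along $\sigma_x^\pm$, the function $w$ is non-increasing and convex, and it tends to 0 by (a). The claim follows if
$w(x)>0$. If $w(x)=0$, then $w$ vanishes on both rays. So the 1-Lipschitz function $f_+$ is affine with slope $\pm1$
along the path formed by these rays. This path is then a geodesic line, and $x\in\Gamma$.
\fin

Now fix a non-empty propagating set $S\subset\bar D\times\bar D$ which does not meet the diagonal. Let
$\Sigma\subset\wi D\times\wi D$ be the preimage of the union of $S$ and of its transpose. It is closed, symmetric, and
invariant under the action of $\tau$ on each coordinate. It satisfies \eqref{prop} for the distance of $\wi D$: apply
\eqref{prop} to the projections, and lift from $y$ a geodesic joining the projection of $y$ to the point so obtained.
Set
\[
s=\min_{(x,y)\in\Sigma}\rho(x,y)>0 .
\]
Here and below, the minima are attained because we minimize continuous $(\tau,\tau)$-invariant functions over closed
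invariant sets on which $\rho(x,y)$ can be assumed to be bounded.

Denote by $\pi$ the nearest point projection onto $\Gamma$. The next result is a form of the radial strategy of the Lion
(see Littlewood \cite{Litt}), obtained here by a continuity argument.

\begin{lem}\label{shadow}
For all $(x,y)\in\Sigma$, we have $\rho(x,\pi(y))\geq s$.
\end{lem}

\proof
For $h\in[0,H]$, let $\pi_h$ be the nearest point projection onto the closed convex set $\{\rho(\cdot,\Gamma)\leq h\}$.
It is 1-Lipschitz and commutes with $\tau$. The point $\pi_h(y)$ lies on the segment $[\pi(y),y]$, at distance
$h\wedge\rho(y,\Gamma)$ from $\Gamma$. It follows that
\[
m(h)=\min_{(x,y)\in\Sigma}\rho(x,\pi_h(y))
\]
is continuous in $h$, with $m(H)=s$. We claim that if $h>0$ and $m(h)>0$, then $m(h)\geq s$. By the intermediate value
theorem, this implies $m\geq s$ on $(0,H]$, and then $m(0)\geq s$, as wanted.

Write $m=m(h)$, let $(x_0,y_0)$ be a minimizer and $z_0=\pi_h(y_0)$. Let $x_1$ be the midpoint of $[x_0,z_0]$, let $y_1$
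be given by \eqref{prop}, and $z_1=\pi_h(y_1)$. Then
\[
m\leq\rho(x_1,z_1)\leq\rho(x_1,z_0)+\rho(z_0,z_1)\leq m/2+m/2 .
\]
So $(x_1,y_1)$ is again a minimizer, and $z_0$ is the midpoint of $[x_1,z_1]$. By iteration we get minimizers
$(x_k,y_k)$ with $\pi_h(y_k)=x_{k+2}$, such that $x_{k+1}$ is the midpoint of $[x_k,x_{k+2}]$. The points $x_k$ are thus
equally spaced on a local geodesic, which is a geodesic ray. By Lemma \ref{geom}, $\rho(\pi_h(y_k),\Gamma)<h$ for large
$k$. For such $k$ we have $\pi_h(y_k)=y_k$, so that $m=\rho(x_k,y_k)\geq s$.
\fin

We can now show that overtaking is impossible.

\begin{pro}\label{nopass}
For all $(x,y)\in\Sigma$, we have $f_+(x)-f_+(y)\notin\ell\ZZ$.
\end{pro}

\proof
Introduce
\[
\Phi(x,y)=\max\big(f_+(x)-f_+(y),\,f_-(x)-f_-(y)\big).
\]
Since $|f_\pm-f_\pm\circ\pi|\leq H$, we have $\Phi(x,y)\geq\rho(x,y)-4H$. Note also that
\begin{equation}\label{swap}
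\Phi(x,y)-\Phi(y,x)=w(x)-w(y).
\end{equation}
Suppose that the conclusion fails. Applying a power of $\tau$ to one coordinate, we find $(x,y)\in\Sigma$ with
$f_+(x)=f_+(y)$, and then one of $\Phi(x,y)$, $\Phi(y,x)$ vanishes. By \eqref{swap} and the symmetry of $\Sigma$, whenever
$(x,y)\in\Sigma$ and $\Phi(x,y)\leq s/2$, one of the pairs $(x,y)$, $(y,x)$ belongs to
\[
A=\{(x,y)\in\Sigma\,:\,\Phi(x,y)\leq s/2,\ w(x)\leq w(y)\}.
\]
So $A$ is not empty. Choose $(x,y)\in A$ minimizing $w(x)$.

Let us first check that $x\in\Gamma$. The two quantities $f_\pm(x)-f_\pm(y)$ have a non-positive sum. Up to exchanging
the ends, assume $f_-(x)-f_-(y)\leq0$. Let $x'=\sigma_x^+(s/4)$ and let $y'$ be given by \eqref{prop}. Then
\[
f_+(x')-f_+(y')\leq f_+(x)-f_+(y)\leq s/2,\qquad f_-(x')-f_-(y')\leq f_-(x)-f_-(y)+s/2\leq s/2 .
\]
Thus one of $(x',y')$, $(y',x')$ is in $A$, and the value of $w$ at its first coordinate is at most $w(x')$. Minimality
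gives $w(x')\geq w(x)$, so $x\in\Gamma$ by Lemma \ref{geom} (b).

Write $x=\gamma(t)$ and $\pi(y)=\gamma(t')$. By Lemma \ref{shadow}, $|t'-t|\geq s$. Exchanging the ends again if
necessary, assume $t'\geq t+s$. Then the set
\[
B=\big\{(\gamma(t),y)\in\Sigma\,:\,\pi(y)\in\gamma([t+s,\infty)),\ f_+(\gamma(t))-f_+(y)\leq s/2\big\}
\]
is not empty. The distance between the two coordinates is bounded on $B$, because $f_+(\gamma(t))-f_+(y)\geq t'-t-H$. Let
$(\gamma(t_0),y_0)$ minimize $f_+(\gamma(t))-f_+(y)$ over $B$, and call $a\leq s/2$ the minimum.

Put $t_k=t_0+ks/4$. Using \eqref{prop} repeatedly, choose $y_k$ with $(\gamma(t_k),y_k)\in\Sigma$ and
$\rho(y_{k-1},y_k)\leq s/4$, and write $\pi(y_k)=\gamma(t_k')$. At each step $t'_k-t_k$ decreases by at most $s/2$, and
it avoids $(-s,s)$ by Lemma \ref{shadow}. So it stays at least $s$. Moreover $f_+(\gamma(t_k))-f_+(y_k)$ is
non-increasing in $k$. All these pairs are therefore in $B$, and this difference is always equal to $a$.

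It follows that $f_+(y_k)=f_+(y_{k-1})-s/4$ for all $k\geq1$, so the points $y_k$ lie on a geodesic ray. Lemma \ref{geom}
gives $\rho(y_k,\Gamma)\to0$, whence $a=\lim_k(t'_k-t_k)\geq s$. This contradicts $a\leq s/2$.
\fin

We turn to the angular coordinate. There is a conformal map $\varphi$ from an annulus $\{1<|\zeta|<e^b\}$ onto $D$, and it
extends to a homeomorphism of the closures. Put
\[
F(\eta+i\theta)=\varphi(e^{\eta+i\theta}).
\]
This identifies $\wi D$ with the strip $\{(\eta,\theta)\in[0,b]\times\RR\}$. We regard $\eta$, $e^{i\theta}$ and
$\nabla\theta$ as functions of the point of the domain, and we choose $\tau$ so that $\theta\circ\tau=\theta+2\pi$. The
continuous function $\theta+2\pi f_+/\ell$ is then $\tau$-invariant, hence bounded.

\begin{lem}\label{angle}
Let $(X,Y)$ be a stationary $\ep$-shy co-adapted coupling. Let $\wi X,\wi Y$ be continuous lifts to $\wi D$, whose
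starting points are measurable functions of $X_0$ and $Y_0$ respectively. Then a.s.\
$N_t=\theta(\wi Y_t)-\theta(\wi X_t)$ does not depend on $t$.
\end{lem}

\proof
The support $S$ of the kernel avoids the diagonal, and is propagating by Proposition \ref{pro2}. By stationarity and
continuity, a.s.\ $(X_t,Y_t)\in S$ for all $t$. By Proposition \ref{nopass}, the continuous process
$f_+(\wi X_t)-f_+(\wi Y_t)$ never leaves an interval of length $\ell$. So $N_t-N_0$ is bounded by a deterministic
constant.

The function $\theta$ is continuous on $\wi D$ and locally of finite energy. For every compactly supported $f$ of class
$H^1$ on $\wi D$, with no boundary condition, the conformal invariance of the Dirichlet integral gives
\[
\int\nabla\theta\cdot\nabla f=\iint\partial_\theta f\,d\eta\,d\theta=0 .
\]
Hence $\theta$ is harmonic for the reflected Brownian motion of $\wi D$. By Fukushima's decomposition
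\cite[Chapter 5]{FOT}, $\theta(\wi X)$ is a continuous local martingale in the filtration of $X$. According to
\eqref{coad}, the future of $X$ is conditionally independent of $\cF_t$ given $X_t$, so it is also a local martingale for
$(\cF_t)$. The same is true of $\theta(\wi Y)$.

Thus $N-N_0$ is a bounded martingale, and it converges a.s. But $e^{iN_t}$ is a function of $(X_t,Y_t)$, so it is a
stationary process. A stationary process which converges is constant, and the lemma follows by continuity.
\fin

The coupling is now known to be deterministic on one function. It remains to spread this information
to the whole state space (a similar step occurs in \cite{Miclo}).

\prooff{Proof of Proposition \ref{pro3}}
Let $N$ be the constant value of $N_t$, and let $T$ be the first time at which $X$ or $Y$ hits $\partial D$. We have
$T>0$ a.s., and before $T$ both processes are Brownian motions for $(\cF_t)$. Consider the algebra
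\[
\cA=\{f\in C^\infty(D)\,:\,\text{a.s., }f(X_t)=f(Y_t)\text{ for all }t<T\}.
\]
The processes $\theta(\wi X)$ and $\theta(\wi Y)$ have the same quadratic variation, so
$|\nabla\theta|^2=|F'|^{-2}$ belongs to $\cA$. Hence so do $|F'|^2$ and $u=\ln|F'|$. For $f\in\cA$, the covariation of
$f(X)$ with $\theta(\wi X)$ equals that of $f(Y)$ with $\theta(\wi Y)$. So $\nabla f\cdot\nabla\theta\in\cA$, and
\[
\partial_\theta f=|F'|^2\,\nabla f\cdot\nabla\theta\ \in\ \cA .
\]
By iteration, all the derivatives $\partial^k_\theta u$ take the same value at $X_0$ and at $Y_0$. The function $u$ is
harmonic in $(\eta,\theta)$, hence real analytic in $\theta$ for $0<\eta<b$. We deduce that a.s.
\begin{equation}\label{profile}
\forall\,\theta\in\RR,\qquad u(\eta(X_0),\theta)=u(\eta(Y_0),\theta+N).
\end{equation}
By the Cauchy--Riemann equations,
\[
\frac{d}{d\eta}\int_0^{2\pi}u(\eta,\theta)\,d\theta=\int_0^{2\pi}\partial_\theta\arg F'(\eta+i\theta)\,d\theta=\pm2\pi .
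\]
Indeed, the second integral is the total rotation of the tangent to the smooth Jordan curve
$\theta\mapsto F(\eta+i\theta)$. So the mean of $u(\eta,\cdot)$ is strictly monotone in $\eta$, and integrating
\eqref{profile} over a period gives $\eta(X_0)=\eta(Y_0)$.

By stationarity, the same conclusions hold at all rational times, with the same $N$ modulo $2\pi$. Since the values
$\eta(X_t)$ at these times are dense in $[0,b]$, we get $u(\eta,\theta+N)=u(\eta,\theta)$ on the whole open strip.
Consider the conformal automorphism of $D$ given by
\[
g(z)=\varphi(e^{iN}\varphi^{-1}(z)).
\]
We have just seen that $|g'|=1$, so $g$ is the restriction of an orientation preserving rigid motion. Moreover
$Y_t=g(X_t)$ for all rational $t$, and by continuity for all $t$. Shyness gives $e^{iN}\neq1$, so $g$ has no fixed point
in $\bar D$. As it preserves a bounded set, it is a rotation.

Finally, $e^{iN}$ is invariant under time shifts. The law of $X$, conditioned on an event of positive probability defined
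by $e^{iN}$, is therefore shift invariant. It is also absolutely continuous with respect to the law of $X$, which is
ergodic, so the two coincide. Thus $g$ is independent of $X$, and the kernel is $\EE[T_g]$.
\fin

\prooff{Proof of Theorem \ref{theo1}}
If $g$ is a rotation as in the statement, $(X,g(X))$ is co-adapted and shy. Conversely, from a shy co-adapted coupling
Proposition \ref{pro1} produces a stationary $\ep$-shy one, and Proposition \ref{pro3} then produces the rotation.
\fin

\section{On couplings which anticipate}

We return to a bounded Lipschitz domain of any dimension $d\geq2$. Without \eqref{coad}, the proof of Lemma \ref{half}
breaks down. In fact, a particle which knows the path of the other one can dodge it while moving much more slowly. We
quantify this, and turn it into a coupling by Strassen's theorem.

Let $W_x$ be the law on $\Omega=C([0,1],\bar D)$ of the reflected Brownian motion starting from $x$. Fix two distinct
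points $a_1,a_2\in D$. In view of \eqref{G1}, every small enough $\delta>0$ satisfies
\begin{equation}\label{delta}
|a_1-a_2|\geq4\delta,\qquad\sup_{y,z}\PP_y[|X_1-z|<\delta]\leq1/4 .
\end{equation}
Fix such a $\delta$. For $\ep>0$, define the closed symmetric set
\[
G_\ep=\Big\{(\omega,\omega')\in\Omega^2\,:\,\min_{t\in[0,1]}|\omega_t-\omega'_t|\geq\ep,\ |\omega_1-\omega'_1|\geq\delta\Big\},
\]
and put $q_{\ep,y}(\omega)=W_y[\{\omega':(\omega,\omega')\in G_\ep\}]$. The main estimate is:

\begin{lem}\label{moment}
There are $r>0$ and $M\geq2$, depending only on $D$ and $\delta$, such that
\[
|x-y|\geq\delta\quad\Rightarrow\quad\int q_{r,y}^{-2}\,dW_x\leq M .
\]
\end{lem}

\proof
Set $\kappa=1/(4C)$. For $a>0$ and $b\in(0,1]$, let $\Delta(a,b)$ be the minimum of $b$ and of the first time at which $X$ is
at distance $a$ from its starting point. From \eqref{G2},
\begin{equation}\label{expmom}
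\sup_x\EE_x\big[\exp\big(2\kappa a^2/\Delta(a,b)\big)\big]<\infty .
\end{equation}

\smallskip\noindent\emph{Choice of the constants.}
Take $L>0$ and $\Lambda\geq2$ such that
\[
2CL^2\leq\kappa(\delta/4)^2,\qquad 8/\Lambda^2\leq\kappa .
\]
Let $Z\subset D$ be a finite set such that every point of $\bar D$ is within $L/2$ of $Z$. For $z\in Z$ and $i\in\{1,2\}$,
choose a Lipschitz path $c_{z,i}:\RR_+\to D$, equal to $z$ on $[0,1/2]$ and to $a_i$ on $[1,\infty)$. Let $v$ be a common
Lipschitz constant. Let $R\in(0,L/4]$ be such that all these paths stay at distance more than $2R$ from $\partial D$.

Next choose an integer $n$ so large that $r=\Lambda R/n$ satisfies
\begin{equation}\label{nlarge}
r\leq\min(R/2,1),\qquad vr\leq1,\qquad 2n(14r/R)^d\leq1/16 .
\end{equation}
The last condition can be met because $d\geq2$. Finally choose $t_*\in(0,1/2]$ with
$C^{-1}|B(0,r)|\,t_*^{-d/2}\geq C+1$.

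Let $X$ start from $x$ and run for all times. Put $\sigma_0=\Delta(\delta/4,t_*)$. For $k\geq1$, put
$\sigma_k=\sigma_{k-1}+\Delta_k$, where $\Delta_k$ is $\Delta(r,r^2)$ evaluated on the path shifted by $\sigma_{k-1}$. Let
$t_j=\sigma_{jn}$, and let $J$ be the first index with $t_J\geq1$. It is finite by continuity of $X$, and
$t_J\leq1+nr^2$.

For the next two steps, the path $X$ is frozen. Pick $z\in Z$ with $|z-y|\leq L/2$ and $i$ with $|a_i-X_1|\geq2\delta$,
and write $c=c_{z,i}$.

\smallskip\noindent\emph{A slow path avoiding $X$.}
Let $B=B(0,R)$. We look for a continuous $\psi:[t_0,t_J]\to B$, affine on each $[t_{j-1},t_j]$, such that $\chi=c+\psi$
satisfies
\begin{equation}\label{dodge}
\forall\,t\in[t_0,t_J],\qquad|\chi(t)-X_t|\geq3r .
\end{equation}
Cut $[t_{j-1},t_j]$ at the times $\sigma_k$, and also into $n$ equal parts. This gives at most $2n$ intervals. On each of
them, the oscillations of $X$, $c$ and $\psi$ are at most $2r$, $vr^2\leq r$ and $2R/n\leq r$. So if \eqref{dodge} fails on
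one of these intervals, then $|\chi-X|<7r$ at its left endpoint.

Take $\psi(t_{j-1})$ and $\psi(t_j)$ independent and uniform in $B$. At a given time, $\psi$ is a convex combination of
them, with one weight at least $1/2$. So it falls in a given ball of radius $7r$ with probability at most $(14r/R)^d$. By
\eqref{nlarge}, the set $E_j\subset B\times B$ of the endpoint values for which \eqref{dodge} fails on $[t_{j-1},t_j]$ has
normalized measure at most $1/16$.

Let $B_{j-1}$ be the set of $\xi\in B$ such that $\{\xi':(\xi,\xi')\in E_j\}$ has normalized measure at most $1/4$, and
let $B_J=B$. Each $B_j$ has normalized measure at least $3/4$. We can therefore choose $\psi(t_0)\in B_0$ and then,
successively, $\psi(t_j)\in B_j$ with $(\psi(t_{j-1}),\psi(t_j))\notin E_j$. This gives \eqref{dodge}. Furthermore, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{energy}
\int_{t_0}^{t_J}|\psi'|^2\leq\sum_{j=1}^J\frac{4R^2}{t_j-t_{j-1}}\leq\frac{4R^2}{n^2}\sum_{k=1}^{Jn}\frac1{\Delta_k}
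=\frac{4}{\Lambda^2}\,I,\qquad\text{where }I=\sum_{k=1}^{Jn}\frac{r^2}{\Delta_k}.
\end{equation}

\smallskip\noindent\emph{The cost of following it.}
Let $Y$ have law $W_y$, and consider the events
\begin{align*}
A_1&=\Big\{\sup_{t\leq t_0}|Y_t-y|<\delta/4,\ |Y_{t_0}-\chi(t_0)|\leq r\Big\},\\
A_2&=\Big\{\sup_{t_0\leq t\leq1}\big|Y_t-Y_{t_0}-(\chi(t)-\chi(t_0))\big|\leq r\Big\}.
\end{align*}
On $A_1\cap A_2$, we have $|X-Y|\geq\delta/2\geq r$ on $[0,t_0]$. On $[t_0,1]$ we have $|Y-\chi|\leq2r$, so $|X-Y|\geq r$
by \eqref{dodge}. Also $|Y_1-a_i|\leq R+2r\leq\delta$, so $|X_1-Y_1|\geq\delta$. Thus $(X,Y)\in G_r$.

The ball $B(\chi(t_0),r)$ is contained in $D\cap B(y,L)$. By \eqref{G1}, \eqref{G2} and the choices of $t_*$ and $L$,
\[
\PP[A_1]\geq(C+1)e^{-CL^2/t_0}-Ce^{-(\delta/4)^2/(Ct_0)}\geq e^{-CL^2/t_0}.
\]
On $A_1\cap A_2$, $Y$ does not touch $\partial D$ during $[t_0,1]$. So the conditional probability of $A_2$ given $A_1$ can be
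computed for a free Brownian motion. Let $\beta>0$ be the probability that the latter stays within $r$ of its starting
point up to time 1. The Cameron--Martin formula, the symmetry of this event and \eqref{energy} give
\[
\PP[A_2\mid A_1]\geq\beta\exp\Big(-\frac12\int_{t_0}^1|\chi'|^2\Big)\geq\beta\exp\big(-v^2-4I/\Lambda^2\big).
\]
Altogether, since $t_0=\sigma_0$,
\begin{equation}\label{qbound}
q_{r,y}(X)^{-2}\leq\beta^{-2}e^{2v^2}\exp\big(\kappa(\delta/4)^2/\sigma_0\big)\exp(\kappa I).
\end{equation}

\smallskip\noindent\emph{Integration in $X$.}
Write $\Delta=\Delta(r,r^2)$. By \eqref{G2}, $\sup_x\EE_x[e^{-2\lambda\Delta}]$ tends to 0 as $\lambda\to\infty$. With
\eqref{expmom} and the Cauchy--Schwarz inequality, this provides $\lambda>0$ such that
\[
\sup_x\EE_x\big[\exp(\kappa r^2/\Delta-\lambda\Delta)\big]\leq1 .
\]
By the strong Markov property, $\exp\sum_{k=1}^m(\kappa r^2/\Delta_k-\lambda\Delta_k)$ is a positive supermartingale in
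$m$. Stopping it at $m=Jn$, we see that the conditional expectation of $e^{\kappa I}$, given the path up to $\sigma_0$, is
at most $e^{\lambda(1+nr^2)}$. The remaining factor of \eqref{qbound} has a bounded expectation by \eqref{expmom}.
\fin

We also need a uniform version of the fact that independent particles do not collide.

\begin{lem}\label{polar}
As $\ep\to0$,
\[
e(\ep)=\sup_{|x-y|\geq\delta}W_x\otimes W_y\Big[\min_{t\in[0,1]}|\omega_t-\omega_t'|\leq\ep\Big]\ \longrightarrow\ 0 .
\]
\end{lem}

\proof
Let $X,Y$ be independent and $\ep\leq\min(\delta/3,1/2)$. Assume first $|x-y|\geq\delta$. If $|X_t-Y_t|\leq\ep$, one of
the two particles is at distance at least $\delta/3$ from its starting point. There its density is bounded uniformly in
$t\leq2$, by \eqref{G1}. So the expected time spent in $\{|X-Y|\leq\ep\}$ before time 2 is at most $C_1\ep^d$, with $C_1$
depending only on $D$ and $\delta$.

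Assume next $|x-y|\leq\ep$ and $\ep^2\leq t\leq1$. Balls of radius $a\leq1$ centred in $\bar D$ meet $D$ in a volume of
order $a^d$. Integrating the lower bound of \eqref{G1} over $X_t\in B(x,\sqrt t)$ and $Y_t\in B(X_t,\ep)$, we get
$\PP[|X_t-Y_t|\leq\ep]\geq c_1\ep^dt^{-d/2}$, with $c_1>0$ depending only on $D$. Since $d\geq2$, the expected time spent in the same set before time 1 is now at
least $2c_1\ep^d\ln(1/\ep)$.

The strong Markov property at the entrance time yields $e(\ep)\leq C_1/(2c_1\ln(1/\ep))$.
\fin

\prooff{Proof of Theorem \ref{theo2}}
Rescaling $D$, we may assume $\alpha=1$. Choose $\delta$ satisfying \eqref{delta} and not larger than the distance between the
prescribed starting points. With $r$ and $M$ from Lemma \ref{moment}, choose $\ep\leq r$ such that $4e(\ep)\leq1/M$. We claim that
whenever $|x-y|\geq\delta$,
\begin{equation}\label{hall}
\forall\,u\in[0,1/2],\qquad W_x[q_{\ep,y}\leq u]\leq u .
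\end{equation}
For $u\leq1/M$, use $q_{\ep,y}\geq q_{r,y}$ and Lemma \ref{moment}, which bound the left-hand side by $Mu^2$. For
$u\geq1/M$, note that by \eqref{delta}, $q_{\ep,y}(\omega)\leq1/2$ forces
\[
W_y\Big[\Big\{\omega':\min_{t\in[0,1]}|\omega_t-\omega'_t|\leq\ep\Big\}\Big]\geq1/4 .
\]
By Markov's inequality, this has $W_x$-probability at most $4e(\ep)\leq u$.

By Strassen's theorem \cite[Theorem 11]{Strassen}, $W_x$ and $W_y$ admit a coupling carried by the closed set $G_\ep$ as
soon as $W_x[A]+W_y[B]\leq1$ for all Borel sets $A,B$ with $(A\times B)\cap G_\ep=\emptyset$. Let $A,B$ be such sets.
There is nothing to prove if both measures are less than $1/2$. By symmetry we may thus assume $u=1-W_y[B]\leq1/2$.
Then $q_{\ep,y}\leq u$ on $A$, and \eqref{hall} gives $W_x[A]\leq u$, as required.

Hence for each $(x,y)$ with $|x-y|\geq\delta$, the set of couplings of $W_x$ and $W_y$ carried by $G_\ep$ is non-empty
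and compact. Its graph is closed, since $x\mapsto W_x$ is weakly continuous. So it has a Borel selection
$(x,y)\mapsto Q_{x,y}$.

Construct $(X,Y)$ on the successive intervals $[k,k+1]$ by sampling from $Q_{X_k,Y_k}$, conditionally on the past. This
can be continued indefinitely, because $|X_{k+1}-Y_{k+1}|\geq\delta$ by the definition of $G_\ep$. Given $\cF_k$, the path
of $X$ on $[k,k+1]$ has law $W_{X_k}$, and that of $Y$ has law $W_{Y_k}$. So both processes are reflected Brownian motions
and \eqref{coad} holds at integer times. By construction, $|X_t-Y_t|\geq\ep$ for all $t\geq0$.
\fin

\begin{rem}
Averaging over time shifts, as in the proof of Proposition \ref{pro1}, turns this coupling into a stationary $\ep$-shy
one. The latter can be seen as a Markov kernel on the space of bi-infinite paths which commutes with the shift. So the Markov commutator of
the shift always contains a kernel keeping the two paths apart. By Proposition \ref{pro3}, in a ring such a kernel can
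come from a co-adapted coupling only if it is a mixture of rotations.
\end{rem}

\end{document}
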